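\documentclass[3p]{elsarticle}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{claim}{Claim}
\newdefinition{definition}{Definition}
\newdefinition{remark}{Remark}
\newproof{proof}{\textbf{Proof}}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\uo}{\overline{u}}
\newcommand{\uu}{\underline{u}}
\newcommand{\CD}{\mathcal{D}}
\DeclareMathOperator{\erf}{erf}
\DeclareMathOperator{\sign}{sign}

\begin{document}

\begin{frontmatter}

\title{Global well-posedness and non-uniqueness of sign-changing solutions for a sublinear heat equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider real-valued solutions of $\partial_tu=\Delta u+|u|^{p-1}u$ in $\R^n$, where $0<p<1$. The uniqueness of non-negative solutions with non-zero initial value is a theorem of Aguirre and Escobedo. We treat the problem without a sign condition. On the line, every bounded continuous initial value with finitely many zeros generates a unique global solution, however flat the zeros are. If the zero set has finitely many components, uniqueness holds if and only if none of them is an interval of positive length. The proof combines a universal lower bound by a self-similar front with a spectral inequality and a singular Gronwall argument. In dimensions $n\geq2$ there is a critical order of vanishing, equal to $2/(1-p)$. Smooth initial values whose order of vanishing is uniformly below it generate a solution that stays unique until this order is reached. For each integer order at or above it, there is a real-analytic initial value for which uniqueness fails at once.
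\end{abstract}

\end{frontmatter}

\section{Introduction}

This paper concerns the uniqueness or non-uniqueness of real-valued solutions $u=u(x,t)$ of the sublinear Cauchy problem
\begin{align}\label{Main}
\begin{cases}
\partial_tu=\Delta u+|u|^{p-1}u&x\in\R^n,\ t>0,\\
u(x,0)=u_0(x)&x\in\R^n,
\end{cases}
\end{align}
where $0<p<1$, $n\geq1$, and the bounded continuous function $u_0$ may change sign. We write
\[
f(u)=|u|^{p-1}u,\qquad q=\frac1{1-p},\qquad \phi(t)=((1-p)t)^q.
\]

Sources of this kind model reactions of fractional order \cite{MN15}. Their discontinuous limits appear in climatology and combustion \cite{Diaz,GH}. Global solutions always exist, but $f$ is not Lipschitz continuous at the origin, and $0$, $\phi$, $-\phi$ all solve (\ref{Main}) with $u_0=0$.\smallskip

The uniqueness question for such equations goes back to Fujita and Watanabe \cite{FW}. Aguirre and Escobedo \cite{AE} proved that (\ref{Main}) has exactly one non-negative solution if $u_0\geq0$ and $u_0\not\equiv0$. For bounded domains and other nonlinearities, see \cite{CDE,Dickstein,LRS}. Khomrutai \cite{Kh} obtained a corresponding theorem for a pseudoparabolic equation with an unbounded potential, and Loayza and Majdoub \cite{LM} recently treated a Hardy weight. These uniqueness theorems concern non-negative solutions.

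Much less is known without a sign condition. Meyer and Needham \cite{MN17} and Clark and Meyer \cite{CM} studied two-signed self-similar solutions with $u_0=0$. While all zeros of a solution are simple, $f'(u)$ is locally integrable and a routine argument gives uniqueness. Non-degeneracy conditions of this type are familiar for discontinuous sources \cite{Diaz,GH}. That argument stops as soon as two zeros collide. To our knowledge, uniqueness past multiple zeros has remained open, apart from special configurations such as monotone data.\smallskip

Our starting point is the scheme of \cite{AE}, in the form developed in \cite{Kh}. One first proves a lower bound that does not depend on the initial value. It bounds the difference quotient of the source by a multiple of $1/t$. A singular Gronwall inequality then shows that the difference of two solutions must vanish, because it is known a priori to be $O(t^q)$ and the inequality allows only a smaller exponent. For a sign-changing solution no positive lower bound can hold. We replace it by a bound that vanishes at one moving point in each of finitely many intervals, and we replace the comparison of constants by an eigenvalue estimate.\smallskip

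We now describe the results. Section \ref{Sec:Prelim} collects the tools. They include the odd self-similar front $\Phi(x,t)=t^qW(x/\sqrt t)$, first found in \cite{MN17}, and the inequality
\[
\int_\R f'(W)\psi^2\leq\int_\R(\psi')^2+q\int_\R\psi^2
\]
of Proposition \ref{Prop:Spec}. In Section \ref{Sec:Glob} we recall the construction of the minimal and maximal solutions.\smallskip

Sections \ref{Sec:Low} and \ref{Sec:Uniq} deal with the line, under the assumption
\begin{align}\tag{H1}\label{H1}
n=1,\qquad u_0\in C_b(\R)\ \mbox{has finitely many zeros}.
\end{align}
Nothing is assumed on the behavior of $u_0$ near its zeros, and $u_0$ may decay at infinity. In Theorem \ref{Thm:Low} we show that, for small times, $\R$ splits into finitely many intervals on each of which the extremal solutions satisfy
\[
|u(x,t)|\geq|\Phi(x-\zeta(t),t)|\quad\mbox{for some }\zeta(t)\in\R.
\]
Our main result, Theorem \ref{Thm:Uniq}, states that \emph{under (\ref{H1}) the solution of (\ref{Main}) is unique for all time}. A comparison principle and continuous dependence follow. Even for $u_0\geq0$ this says more than \cite{AE}, because competing solutions are allowed to become negative.\smallskip

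In Section \ref{Sec:High} we allow any dimension and assume
\begin{align}\tag{H2}\label{H2}
u_0\in C_b^\infty(\R^n),\qquad\inf_{x\in\R^n}\sum_{|\alpha|<2q}|\partial^\alpha u_0(x)|>0.
\end{align}
Theorem \ref{Thm:High} shows that the solution is unique for a positive time, and that it can branch only when its order of vanishing reaches $2q$. The same order occurs in the nodal theory of the stationary equation \cite{ST}.\smallskip

Finally, Section \ref{Sec:Non} is devoted to non-uniqueness. Uniqueness fails if $u_0$ vanishes on an open set (Theorem \ref{Thm:Open}), which leads to an exact criterion on the line (Corollary \ref{Cor:Iff}). For $n\geq2$ we give real-analytic data, vanishing to order $m$ on a subspace of codimension two, for which
\[
\begin{cases}
\mbox{the solution is unique for a positive time}&\mbox{if }m<2q,\\
\mbox{uniqueness fails on every interval }[0,\tau]&\mbox{if }m\geq2q.
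\end{cases}
\]
See Theorem \ref{Thm:Sharp}. Thus the order in (\ref{H2}) is optimal for $n\geq2$, while the order of vanishing plays no role for $n=1$. Remark \ref{Rem:Left} lists what is left open.

\section{Preliminaries}\label{Sec:Prelim}

\subsection{Basic inequalities and notation}

We denote the heat kernel by $G(x,t)$ and the norm of $L^r(\R^n)$ by $\|\cdot\|_r$. We put $u^\pm=\max\{\pm u,0\}$. Note that $\phi'=\phi^p=q\phi/t$.

\begin{lemma}\label{Lem:Basic}
Let $a,b\in\R$ and $w>0$.
\begin{enumerate}
\item[(1)] $p(|a|+w)^{p-1}w\leq f(a+w)-f(a)\leq2f(w/2)$.
\item[(2)] $|f(b)-f(a)|\leq2|a|^{p-1}|b-a|$ if $a\neq0$.
\item[(3)] If $g\geq0$ is bounded and $g(t)\leq M+\int_0^tg^p$, then $g(t)\leq(M^{1-p}+(1-p)t)^q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) holds because $f'$ is even and decreases on $(0,\infty)$. In (2) we may take $a>0$. For $b\geq0$, concavity gives $|b^p-a^p|\leq a^{p-1}|b-a|$. For $b<0$ we use $a^p+|b|^p\leq2(a+|b|)^p\leq2a^{p-1}(a+|b|)$. Part (3) is Bihari's inequality.\qed
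\end{proof}

For $\e>0$ we define the regularized source $f_\e$ by
\[
f_\e(0)=0,\qquad f_\e'(u)=p\max\{|u|,\e\}^{p-1},
\]
and we set $f_0=f$. Each $f_\e$ is odd, increasing, and concave on $[0,\infty)$. For $\e>0$, both $f_\e$ and $f_\e'$ are Lipschitz continuous. Moreover
\begin{align}\label{Reg}
f_\e'\leq f',\qquad|f-f_\e|\leq\e^p,\qquad f_\e\uparrow f\ \mbox{ on $[0,\infty)$ as $\e\downarrow0$}.
\end{align}

\subsection{Mild solutions, ordering, and sign changes}

\begin{definition}
An \textbf{$\e$-solution} with initial value $g\in L^\infty(\R^n)$ is a function $u$, bounded on bounded time intervals, such that
\begin{align}\label{Mild}
u(t)=G(t)\ast g+\int_0^tG(t-s)\ast f_\e(u(s))\,ds.
\end{align}
A \textbf{solution} of (\ref{Main}) is a $0$-solution with $g=u_0$.
\end{definition}

These functions are classical solutions for $t>0$, and Lemma \ref{Lem:Basic} (3) bounds them in terms of $\|g\|_\infty$ and $t$. For $\e>0$ they exist globally, are unique, and obey the usual comparison principle. The last term in (\ref{Mild}) is uniformly H\"older continuous on bounded time intervals. Hence the Arzel\`a--Ascoli theorem gives the following.

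\begin{lemma}\label{Lem:Comp}
Let $u_i$ be global $\e_i$-solutions, where $\e_i\geq0$ and $\e_i\to0$. Suppose their initial values are uniformly bounded and converge locally uniformly to $u_0\in C_b(\R^n)$. Then a subsequence converges to a solution of (\ref{Main}), locally uniformly on $\R^n\times[0,\infty)$.
\end{lemma}

Strict ordering needs only the monotonicity of the source.

\begin{lemma}\label{Lem:Order}\
\begin{enumerate}
\item[(1)] Let $u_1,u_2$ be $\e_1$- and $\e_2$-solutions on $[0,T]$, with $|f_{\e_1}-f_{\e_2}|\leq\eta$. If $u_2(0)\geq u_1(0)+\delta$ and $\delta>\eta T$, then $u_2-u_1\geq\delta-\eta t$.
\item[(2)] Let $F(x,t,v)$ be non-decreasing in $v$. Let $v_1$ be a classical subsolution and $v_2$ a classical supersolution of $\partial_tv-\Delta v=F(x,t,v)$ in a bounded space-time domain. If $\liminf(v_2-v_1)\geq\delta>0$ at the parabolic boundary, then $v_2-v_1\geq\delta$.
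\end{enumerate}
\end{lemma}

\begin{proof}
In (1), as long as $u_2\geq u_1$, formula (\ref{Mild}) gives $u_2-u_1\geq\delta-\eta t>0$. The sources are bounded, so the ordering persists a little longer. It therefore holds on $[0,T]$. In (2), $v_2-v_1$ is supercaloric up to the first time at which it vanishes, so there is no such time.\qed
\end{proof}

We also use Sturm's theorem \cite{Ang,Matano} in the following form.

\begin{lemma}\label{Lem:Sturm}
Let $v$ be a bounded mild solution of $\partial_tv=\partial_x^2v+c(x,t)v$ on $\R\times[t_0,t_1]$, with $c$ bounded and $v(t_0)$ piecewise continuous. Let $I$ be a closed interval, possibly unbounded. Suppose that near each finite endpoint of $I$ the function $v$ has one sign and stays away from zero, for all $t\in[t_0,t_1]$. Then $v(t_1)$ has no more sign changes in $I$ than $v(t_0)$.
\end{lemma}

Indeed, for continuous data every nodal domain of $v$ in $I\times[t_0,t_1]$ reaches $t=t_0$ by the maximum principle, and disjoint paths in a strip keep their order. Piecewise continuous data are handled by approximation in the same linear equation.

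\subsection{The self-similar front}

Let $n=1$ and $\delta,\e>0$. Let $\Phi_{\delta,\e}$ and $\phi_{\delta,\e}$ be the $\e$-solutions with initial values $\delta\sign x$ and $\delta$. The function $\Phi_{\delta,\e}$ is odd and non-decreasing in $x$. By the concavity of $f_\e$, the function $\phi_{\delta,\e}(t)\erf(x/2\sqrt t)$ is a subsolution for $x>0$. Hence
\begin{align}\label{Erf0}
\phi_{\delta,\e}(t)\erf\big(x/2\sqrt t\,\big)\leq\Phi_{\delta,\e}(x,t)\leq\phi_{\delta,\e}(t)\qquad(x\geq0).
\end{align}
For $x\geq0$, $\Phi_{\delta,\e}$ increases as $\e\downarrow0$ and decreases as $\delta\downarrow0$. We define
\[
\Phi=\lim_{\delta\to0}\lim_{\e\to0}\Phi_{\delta,\e}.
\]

\begin{lemma}\label{Lem:Front}
We have $\Phi(x,t)=t^qW(x/\sqrt t)$, where $W\in C^2(\R)$ is odd, $W'>0$, and
\begin{align}\label{ODE}
W''+\frac y2W'=qW-f(W).
\end{align}
Furthermore,
\begin{align}\label{Erf}
\phi(t)\erf\big(|x|/2\sqrt t\,\big)\leq|\Phi(x,t)|\leq\phi(t).
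\end{align}
Given $\delta>0$ and $k\geq2$, for all small $\e$ we have
\begin{align}\label{Appr}
|\Phi_{\delta,\e}|\geq(1-1/k)|\Phi|\quad\mbox{on }\R\times[1/k,1].
\end{align}
\end{lemma}

\begin{proof}
By parabolic estimates, both limits hold locally uniformly for $t>0$ together with the $x$-derivative, and $\Phi$ solves the equation in (\ref{Main}). The scaling $u\mapsto\lambda^{-2q}u(\lambda x,\lambda^2t)$ multiplies $\delta$ and $\e$ by $\lambda^{-2q}$. So $\Phi$ is self-similar and (\ref{ODE}) holds. Estimate (\ref{Erf}) follows from (\ref{Erf0}).

In particular $W'(0)>0$ and $0<W\leq q^{-q}$ for $y>0$. Hence $e^{y^2/4}W'$ is non-negative and non-increasing for $y>0$. If it vanished somewhere, $W$ would equal the equilibrium $q^{-q}$ on a half-line. This contradicts uniqueness for (\ref{ODE}) near that equilibrium. So $W'>0$.

Finally, $\lim_{\e\to0}\Phi_{\delta,\e}\geq\Phi$ for $x\geq0$. On $[0,R]\times[1/k,1]$ we have $\Phi\geq cx$, so the $C^1$ convergence gives $\Phi_{\delta,\e}\geq(1-\frac1{2k})\Phi$ there for small $\e$. Take $R$ so large that $\Phi(R,t)\geq(1-\frac1{2k})\phi(t)$ for $t\leq1$. Monotonicity in $x$ then gives (\ref{Appr}) for $x\geq R$.\qed
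\end{proof}

By (\ref{Erf}),
\begin{align}\label{Well}
f'(\Phi(x,t))=\frac1tf'\big(W(x/\sqrt t\,)\big),\qquad f'(W(y))\leq C+C|y|^{p-1}\mathbf 1_{\{|y|\leq1\}}.
\end{align}
The next estimate takes the place of the condition on constants in the comparison theorem of \cite{Kh}.

\begin{proposition}[Spectral inequality]\label{Prop:Spec}
For all $\psi\in H^1(\R)$,
\begin{align}\label{Spec0}
\int f'(W)\psi^2\leq\int(\psi')^2+q\int\psi^2.
\end{align}
Consequently there is $\eta_0=\eta_0(p)>0$ such that, for all $\zeta\in\R$ and $t>0$,
\begin{align}\label{Spec}
(1+\eta_0)\int f'(\Phi(x-\zeta,t))\psi^2\,dx\leq\int(\psi')^2\,dx+\frac{q+\frac18}{t}\int\psi^2\,dx.
\end{align}
\end{proposition}

\begin{proof}
The function $h=(f(W)-qW)/W'$ is locally absolutely continuous and satisfies $yh(y)\geq0$. By (\ref{ODE}), $W''/W'=-y/2-h$. Differentiating $h$, we find
\[
f'(W)=q+h'-h^2-\frac y2h\leq q+h'-h^2.
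\]
For $\psi\in C_c^\infty(\R)$ we have
\[
\int(h'-h^2)\psi^2=-\int(2h\psi\psi'+h^2\psi^2)\leq\int(\psi')^2.
\]
This proves (\ref{Spec0}).

By (\ref{Well}) and $\|\psi\|_\infty^2\leq\|\psi\|_2\|\psi'\|_2$, we also have
\[
\int f'(W)\psi^2\leq\frac12\int(\psi')^2+C\int\psi^2.
\]
Multiply this by $2\eta_0$ and add $1-\eta_0$ times (\ref{Spec0}). For small $\eta_0$ we get (\ref{Spec}) with $t=1$ and $\zeta=0$. The general case follows by scaling and translation.\qed
\end{proof}

\section{Global existence; extremal solutions}\label{Sec:Glob}

The result of this section is standard. We include it to fix the notation.

\begin{theorem}[Global existence]\label{Thm:Exist}
For each $u_0\in C_b(\R^n)$ there are global solutions $\uu\leq\uo$ of (\ref{Main}) such that every solution lies between them. They satisfy
\begin{align}\label{Rough}
0\leq\uo-\uu\leq2\phi(t).
\end{align}
\end{theorem}

\begin{proof}
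Lemma \ref{Lem:Comp} produces a global solution for every initial value in $C_b(\R^n)$. For $\delta\neq0$, let $u^\delta$ be one with initial value $u_0+\delta$. By Lemma \ref{Lem:Order} (1), $u^{-\delta}\leq u\leq u^\delta$ for each solution $u$ of (\ref{Main}) and each $\delta>0$. By Lemma \ref{Lem:Comp}, $u^{\delta}$ and $u^{-\delta}$ converge locally uniformly as $\delta\downarrow0$ to solutions $\uo$ and $\uu$, which are extremal. Finally, $g(t)=\frac12\|\uo(t)-\uu(t)\|_\infty$ satisfies $g\leq\int_0^tg^p$ by Lemma \ref{Lem:Basic} (1). This gives (\ref{Rough}).\qed
\end{proof}

We define the \textbf{time of uniqueness}
\[
T^*=\sup\{t\geq0:\ \uu=\uo\ \mbox{on }\R^n\times[0,t]\}.
\]

\section{Lower bound}\label{Sec:Low}

In this section and the next we assume (\ref{H1}). Let $x_1<\dots<x_N$ be the zeros of $u_0$. Choose points $y_0<x_1<y_1<\dots<x_N<y_N$ and set
\[
I_0=(-\infty,y_0],\qquad I_j=[y_{j-1},y_j]\quad(1\leq j\leq N),\qquad I_{N+1}=[y_N,\infty).
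\]
A bounded interval $I_j$ is called a \emph{touching interval} if $u_0$ does not change sign in it. Fix $r>0$ and $c_0\in(0,1)$ such that $|u_0|\geq4c_0$ within distance $2r$ of each $y_j$. Let $I_j'$ be the open $r$-neighborhood of $I_j$.

By (\ref{Mild}) we can fix $T\in(0,1]$ with the following two properties. First, $(c_0^{1-p}+(1-p)T)^q<2c_0$. Second, if $\|g\|_\infty\leq\|u_0\|_\infty+1$ and $|g-u_0|\leq c_0$ within distance $2r$ of each $y_j$, then every $\e$-solution $u$ with initial value $g$ satisfies
\begin{align}\label{Side}
u(x,t)\sign u_0(y_j)\geq2c_0\qquad(|x-y_j|\leq r,\ 0\leq t\leq T).
\end{align}

We now enclose $u_0$ between two functions that stay away from zero. For large $k$, let
\[
E_k=\{|x|\geq k\}\cup\bigcup_{j}[x_j-1/k,x_j+1/k].
\]
Choose $0<\delta_k\leq\min\{c_0,1/k\}$ with $|u_0|\geq2\delta_k$ outside $E_k$. Then choose $\e_k>0$ so small that $\e_k^p<\delta_k$ and (\ref{Appr}) holds for $\Phi_k=\Phi_{\delta_k,\e_k}$. Write $\phi_k=\phi_{\delta_k,\e_k}$. We have $|\Phi_k|\leq\phi_k\leq\phi_k(T)<2c_0$ for $t\leq T$. Put
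\[
a_k=\begin{cases}u_0-\delta_k&\mbox{outside }E_k,\\-u_0^--\delta_k&\mbox{on }E_k,\end{cases}
\qquad
b_k=\begin{cases}u_0+\delta_k&\mbox{outside }E_k,\\u_0^++\delta_k&\mbox{on }E_k.\end{cases}
\]
Let $\CD_k$ be the set of piecewise continuous functions $g$ such that
\begin{itemize}
\item[(i)] $a_k\leq g\leq b_k$ and $|g|\geq\delta_k$;
\item[(ii)] $g$ changes sign at most once in each $I_j$ that is not a touching interval.
\end{itemize}
Both $a_k$ and $b_k$ belong to $\CD_k$. We denote by $U_k[g]$ the $\e_k$-solution with initial value $g$.

Lemma \ref{Lem:Order} (1) gives $U_k[a_k]\leq\uu$ and $\uo\leq U_k[b_k]$ for $t\leq T$. Since $a_k,b_k\to u_0$ boundedly and locally uniformly, Lemma \ref{Lem:Comp} yields
\begin{align}\label{Conv}
U_k[a_k]\to\uu,\qquad U_k[b_k]\to\uo\qquad\mbox{locally uniformly on }\R\times[0,T].
\end{align}

The next proof compares the steepness of two solutions by counting their intersections. This device originates in \cite{KPP}; see also \cite{DGM}.

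\begin{theorem}[Lower bound]\label{Thm:Low}
Assume (\ref{H1}).
\begin{enumerate}
\item[(1)] Let $0<s<T$ and $0<\eta<1$, and let $k$ be sufficiently large. For every $g\in\CD_k$, $t\in[s,T]$ and $j$, there is $\zeta\in\R$ such that
\begin{align}\label{Low}
|U_k[g](x,t)|\geq(1-\eta)|\Phi(x-\zeta,t)|\qquad(x\in I_j').
\end{align}
\item[(2)] Let $u=\uu$ or $u=\uo$. For every $t\in(0,T]$ and $j$, there is $\zeta\in\R$ such that
\begin{align}\label{Low2}
|u(x,t)|\geq|\Phi(x-\zeta,t)|\qquad(x\in I_j').
\end{align}
\end{enumerate}
\end{theorem}

\begin{proof}
By (\ref{Side}) it suffices to prove (\ref{Low}) on $I_j$. Write $U=U_k[g]$.\smallskip

\textit{Step 1.} Suppose $I_j$ is not a touching interval. Using the symmetries $x\to-x$ and $u\to-u$, we may assume that $I_j$ has a finite left endpoint $y$ with $u_0(y)<0$. For $c\in\R$, put
\[
v_c(x,t)=U(x,t)-\Phi_k(x-c,t).
\]
This function solves a linear equation with a bounded coefficient. Since $|g|\geq\delta_k$, its initial value is non-negative where $g>0$ and non-positive where $g<0$. By (\ref{Side}) and Lemma \ref{Lem:Sturm}, $v_c(\cdot,t)$ changes sign at most once in $I_j$. As $v_c(y,t)<0$, it cannot be positive at one point of $I_j$ and negative at a point further to the right.

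Assume that $U(\zeta,t)=0$ for some $\zeta\in I_j$. If $c>\zeta$, then $v_c(\zeta,t)>0$, so $v_c(\cdot,t)\geq0$ to the right of $\zeta$. If $c<\zeta$, then $v_c(\zeta,t)<0$, so $v_c(\cdot,t)\leq0$ to the left of $\zeta$. Letting $c\to\zeta$, we obtain
\[
|U(x,t)|\geq|\Phi_k(x-\zeta,t)|\qquad(x\in I_j).
\]

Assume next that $U(\cdot,t)$ has no zero in $I_j$. Then $I_j=[y,\infty)$ and $U(\cdot,t)<0$ there. Hence $v_c(x,t)<0$ for all large $x$, and so $v_c(\cdot,t)\leq0$ on $I_j$. Letting $c\to\infty$ gives $|U(\cdot,t)|\geq\phi_k(t)$ on $I_j$. The last display then holds for any $\zeta$.

In both cases (\ref{Appr}) gives (\ref{Low}) once $1/k\leq\min\{s,\eta\}$.\smallskip

\textit{Step 2.} Suppose $I_j$ is a touching interval, say with $u_0\geq0$ on it. On $I_j$ we have
\[
a_k\geq\delta_k\sign\big(\pm(x-x_j)-1/k\big)
\]
almost everywhere, for both signs. By (\ref{Side}) and comparison,
\[
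U_k[a_k](x,t)\geq\Phi_k(|x-x_j|-1/k,t)\qquad\mbox{on }I_j\times(0,T].
\]
Passing to the limit with (\ref{Appr}) and (\ref{Conv}), we get $\uu(x,t)\geq|\Phi(x-x_j,t)|$ there. So $\uu$ is non-negative and supercaloric in this strip. By the strong maximum principle it has a positive minimum on $I_j\times[s,T]$. Hence, for large $k$,
\[
U\geq U_k[a_k]\geq(1-\eta)\uu\geq(1-\eta)|\Phi(x-x_j,t)|\qquad\mbox{on }I_j\times[s,T].
\]
This completes the proof of (1).\smallskip

\textit{Step 3.} Apply (1) to $a_k$ and $b_k$, and let $k\to\infty$ and $\eta\to0$. Along a subsequence the centers either converge or tend to $\pm\infty$. In the second case $|u|\geq\phi$ on $I_j'$, and any $\zeta$ will do. This proves (2).\qed
\end{proof}

\begin{remark}
If $u_0>0$, Theorem \ref{Thm:Low} plays the part of the bound $u\geq\phi$ of \cite{AE,Kh}, which gives $f'(u)\leq pq/t$. In general, $f'(u)$ is bounded on each $I_j'$ by a potential well of width $\sqrt t$. We will need no information on the motion of its center.
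\end{remark}

\section{Comparison theorem; uniqueness of solutions}\label{Sec:Uniq}

We keep the notation of Section \ref{Sec:Low} and use the weight $\omega(x)=1/\cosh x$. It satisfies $|\omega'|\leq\omega$ and $\omega''\leq\omega$. We begin with a linear estimate.

\begin{lemma}\label{Lem:Lin}
Let $0<2s\leq T$. Let $z\geq0$ be a bounded solution of $\partial_tz=\partial_x^2z+cz$ on $\R\times[s,T]$, where $c\geq0$ is bounded. Suppose that for each $t$ and $j$ there is $\zeta\in\R$ with
\begin{align}\label{Coef}
c(x,t)\leq1+(1+\eta_0)f'(\Phi(x-\zeta,t))\qquad(x\in I_j').
\end{align}
Then
\[
\|\omega z(t)\|_2\leq Cs^{-q-\frac38}\|\omega z(s)\|_1\qquad(2s\leq t\leq T),
\]
where $C$ depends only on $p$ and the intervals $I_j'$.
\end{lemma}

\begin{proof}
Choose smooth functions $\chi_j$ with bounded derivatives such that $\chi_j$ is supported in $I_j'$ and $\sum\chi_j^2=1$. Put $\omega_j=\omega\chi_j$. Integrating by parts and applying (\ref{Spec}) to each $\omega_jz$, we get
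\begin{align*}
\frac12\frac d{dt}\|\omega z\|_2^2&=\sum_j\int\Big(-|\partial_x(\omega_jz)|^2+c\,(\omega_jz)^2+(\omega_j')^2z^2\Big)dx\\
&\leq\Big(C+\frac{q+\frac18}t\Big)\|\omega z\|_2^2.
\end{align*}
Therefore $\|\omega z(t)\|_2\leq Cs^{-q-1/8}\|\omega z(2s)\|_2$. By (\ref{Well}) and Lemma \ref{Lem:Smooth} in the Appendix, $\|\omega z(2s)\|_2\leq Cs^{-1/4}\|\omega z(s)\|_1$.\qed
\end{proof}

\begin{proposition}[Local uniqueness]\label{Prop:Loc}
Assume (\ref{H1}). Then $\uu=\uo$ on $\R\times[0,T]$.
\end{proposition}

\begin{proof}
Let $w=\uo-\uu$. We first improve (\ref{Rough}) by half a power of $t$, in an integral sense.

\begin{claim}\label{Cl:1}
We have $\|\omega w(t)\|_1\leq Ct^{q+1/2}$ for $0<t\leq T$.
\end{claim}

Put $M(t)=\|\omega w(t)\|_1$. If $u_0(x)\neq0$, then $f(\uo)-f(\uu)\leq Cw\leq Ct^q$ in a neighborhood of $(x,0)$. So (\ref{Mild}) gives $w(x,t)=O(t^{q+1})$. By (\ref{Rough}) and dominated convergence,
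\begin{align}\label{Small}
t^{-q}M(t)\to0\qquad(t\to0).
\end{align}

Fix $t$ and write $f(v)-qv/t=R_0(v)+R_1(v)$, where $R_0$ vanishes for $|v|>\phi(t)$ and $R_1$ vanishes for $|v|\leq\phi(t)$. Then $R_1$ is non-increasing, and $|R_0(v)|\leq\phi^p\,(1-|v|/\phi)^+$. By (\ref{Low2}) and (\ref{Erf}),
\[
\int_\R\big(|R_0(\uu)|+|R_0(\uo)|\big)\,dx\leq C\phi(t)^p\sqrt t\leq Ct^{q-1/2}.
\]
Since $\uu\leq\uo$, we obtain
\[
M'(t)=\int\omega''w+\int\omega\big(f(\uo)-f(\uu)\big)\leq\Big(1+\frac qt\Big)M(t)+Ct^{q-1/2}.
\]
Thus $(e^{-t}t^{-q}M)'\leq Ct^{-1/2}$. Claim \ref{Cl:1} follows from (\ref{Small}).\smallskip

Lemma \ref{Lem:Lin} cannot be applied to $w$ directly, because the difference quotient of $f$ between $\uu$ and $\uo$ need not satisfy (\ref{Coef}). We therefore join these two solutions by an ordered chain.

\begin{claim}\label{Cl:2}
For each $R>k$ there is a non-decreasing family $(g_\theta)_{0\leq\theta\leq1}$ in $\CD_k$ such that $g_0=a_k$ and $g_1=b_k$ on $[-R,R]$, and $\|g_\theta-g_{\theta'}\|_1\to0$ as $|\theta-\theta'|\to0$.
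\end{claim}

On each of the half-lines $\pm x>R$, let all $g_\theta$ equal $a_k$ if $u_0>0$ there, and $b_k$ if $u_0<0$ there. On $[-R,R]$, start from $a_k$. First increase it linearly to $b_k$ outside $E_k$, which changes no sign. Then treat the components of $E_k\cap[-R,R]$ one at a time. In each of them, replace $a_k$ by $b_k$ on a subinterval that grows from one endpoint. If the function is positive just outside one of the endpoints, start from such an endpoint. In a non-touching interval this only moves the existing sign change, or removes it. Claim \ref{Cl:2} is proved.

\begin{claim}\label{Cl:3}
If $0<2s\leq t\leq T$, then $\|\omega w(t)\|_2\leq Cs^{-q-3/8}\|\omega w(s)\|_1$, with $C$ independent of $s$.
\end{claim}

Choose $\eta$ with $(1-\eta)^{p-1}\leq1+\eta_0$. Take $k$ so large that Theorem \ref{Thm:Low} (1) applies, and let $R>k$. Since $f_{\e_k}$ is Lipschitz continuous, $\theta\mapsto U_k[g_\theta]$ is uniformly continuous with values in $L^\infty(\R\times[s,T])$.

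Take a partition $0=\theta_0<\dots<\theta_L=1$. Put $U_i=U_k[g_{\theta_i}]$ and $z_i=U_{i+1}-U_i\geq0$. Then $\partial_tz_i=\partial_x^2z_i+c_iz_i$, where $c_i\geq0$ is a difference quotient of $f_{\e_k}$. As $f_{\e_k}'$ is Lipschitz continuous, a fine enough partition gives
\[
c_i\leq1+f_{\e_k}'(U_i)\leq1+f'(U_i)\qquad\mbox{on }\R\times[s,T].
\]
By (\ref{Low}), each $c_i$ satisfies (\ref{Coef}). We apply Lemma \ref{Lem:Lin} to each $z_i$. The $z_i$ are non-negative, so their $L^1$ norms add up exactly:
\[
\|\omega(U_L-U_0)(t)\|_2\leq Cs^{-q-3/8}\sum_i\|\omega z_i(s)\|_1=Cs^{-q-3/8}\|\omega(U_L-U_0)(s)\|_1.
\]
As $R\to\infty$, $U_0\to U_k[a_k]$ and $U_L\to U_k[b_k]$ boundedly and pointwise. Letting then $k\to\infty$ and using (\ref{Conv}), we obtain Claim \ref{Cl:3}.\smallskip

Claims \ref{Cl:1} and \ref{Cl:3} give $\|\omega w(t)\|_2\leq Cs^{1/8}$ for all $0<s\leq t/2$. Hence $w(t)=0$.\qed
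\end{proof}

\begin{theorem}[Well-posedness and comparison]\label{Thm:Uniq}
Assume (\ref{H1}). Then (\ref{Main}) has a unique global solution $u$, and $u(\cdot,t)$ has finitely many zeros for each $t\geq0$. Moreover:
\begin{enumerate}
\item[(1)] If $v$ is any solution with $v(0)\in C_b(\R)$ and $v(0)\leq u_0$, then $v\leq u$. The same holds with both inequalities reversed.
\item[(2)] If $u_i$ are global solutions whose initial values are uniformly bounded and converge locally uniformly to $u_0$, then $u_i\to u$ locally uniformly.
\end{enumerate}
\end{theorem}

\begin{proof}
Proposition \ref{Prop:Loc} gives $T^*\geq T$. Let $u=\uo$. By (\ref{Low2}), $u(\cdot,t)$ has finitely many zeros for $0<t\leq T$. We show that the same is true at every finite time $t_1\in[T,T^*]$.

By (\ref{Low2}), all zeros of $u(\cdot,T)$ are simple, and $|u(\cdot,T)|$ has a positive lower bound outside any neighborhood of them. Let $Z$ be their number. There is $\lambda_0>0$ such that $u(\cdot,T)-V$ has at most $Z$ sign changes whenever $\|V\|_{C^1(\R)}\leq\lambda_0$.

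Let $u_\e$ be the $\e$-solution that equals $u$ at time $T$. Since $t_1\leq T^*$, Lemma \ref{Lem:Comp} gives $u_\e\to u$ on $[T,t_1]$. Suppose $V_\e$ are $\e$-solutions with $\|V_\e(T)\|_{C^1}\leq\lambda_0$ and $V_\e(t_1)\to V$ pointwise. Applying Lemma \ref{Lem:Sturm} to $u_\e-V_\e$ and letting $\e\to0$, we find that
\begin{align}\label{Count}
u(\cdot,t_1)-V\ \mbox{has at most $Z$ sign changes}.
\end{align}
We use this with two choices of $V_\e$.

First, let $V_\e$ be independent of $x$, with $V_\e(t_1)=\pm\lambda$ and $0<\lambda\leq\lambda_0$. Then $|V_\e(T)|\leq\lambda$, so (\ref{Count}) holds for $V=\pm\lambda$. Since $\lambda$ is arbitrarily small, the sets $\{u(\cdot,t_1)>0\}$ and $\{u(\cdot,t_1)<0\}$ have finitely many components.

Second, let $V_\e$ be the stationary solution given by
\[
V_\e''+f_\e(V_\e)=0,\qquad V_\e(0)=\lambda,\qquad V_\e'(0)=0.
\]
Then $|V_\e|\leq\lambda$ and $|V_\e'|^2\leq2\lambda^{1+p}$, so $V_\e$ is admissible for small $\lambda$. As $\e\to0$, it converges to a periodic function $V$ that oscillates between $\pm\lambda$ with period $C\lambda^{(1-p)/2}$. On any given interval, $V$ changes sign more than $Z$ times if $\lambda$ is small. By (\ref{Count}), $u(\cdot,t_1)$ does not vanish identically on any interval.

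Thus the zero set of $u(\cdot,t_1)$ is the complement of finitely many open intervals and has empty interior. It is therefore finite.

If $T^*<\infty$, we take $t_1=T^*$ and apply Proposition \ref{Prop:Loc} with initial value $u(T^*)$. This contradicts the definition of $T^*$. So $T^*=\infty$.

For (1), we have $v\leq u^\delta$ by Lemma \ref{Lem:Order} (1), and $u^\delta\to u$ as $\delta\downarrow0$. The reverse inequality is symmetric. Part (2) follows from Lemma \ref{Lem:Comp} and uniqueness.\qed
\end{proof}

\section{Uniqueness in higher dimensions}\label{Sec:High}

For $z=(x,t)$ we write
\[
Q_r(z)=B_r(x)\times(t-r^2,t],\qquad\|u\|_{z,r}=\sup_{Q_r(z)}|u|,\qquad Q_r=Q_r(0,0).
\]
Let $d$ be the largest integer smaller than $2q$. In the degree of a polynomial in $(x,t)$, the variable $t$ counts twice. By equivalence of norms and scaling, there is $c_1>0$ such that
\begin{align}\label{Poly}
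\|P\|_{z,\rho}\geq c_1\rho^d\sup_{Q_1}|P|\qquad(z\in\overline{Q_1},\ 0<\rho\leq1)
\end{align}
for all polynomials $P$ of degree at most $d$.

\begin{theorem}[Uniqueness below the critical order]\label{Thm:High}
Let $n\geq1$ and $u_0\in C_b(\R^n)$.
\begin{enumerate}
\item[(1)] If (\ref{H2}) holds, then $T^*>0$.
\item[(2)] If $0<T^*<\infty$, then $u=\uo$ satisfies, for every $\gamma<2q$,
\[
\inf_{x\in\R^n}\|u\|_{(x,T^*),r}=O(r^\gamma)\qquad(r\to0).
\]
\end{enumerate}
\end{theorem}

We again derive a lower bound and use it to control $f'(u)$. The blow-up and covering arguments are of a type that is classical in the study of nodal sets; compare \cite{HL}.

\begin{proof}
Let $u=\uo$. For (1), put $T=0$ and $r_1=1$, and extend $u$ to $-1\leq t<0$ by $\sum_{j\leq J}t^j\Delta^ju_0/j!$, where $J\geq q$. For (2), put $T=T^*$ and $r_1=\min\{1,\sqrt{T/2}\}$, and suppose that the conclusion fails. In both cases there is $\gamma\in(d,2q)$ such that
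\begin{align}\label{Start}
\limsup_{r\to0}\,r^{-\gamma}\inf_x\|u\|_{(x,T),r}=\infty.
\end{align}
In case (1) this follows from Taylor's formula. Also, $u$ is bounded and uniformly continuous on $\R^n\times[T-r_1^2,T+1]$. For $z\in\R^n\times[T,T+1]$ and $r\leq r_1$, we have
\begin{align}\label{Force}
|\partial_tu-\Delta u|\leq|u|^p+Cr^{2q}\qquad\mbox{in }Q_r(z),
\end{align}
in the sense of distributions. We will show that $\uu=u$ for a short time after $T$. This proves (1), and gives a contradiction in case (2).\smallskip

\textit{Step 1: blow-up.} Set
\[
h_z(r)=r^{-\gamma}\|u\|_{z,r},\qquad H_z(r)=\max\Big\{1,\max_{r\leq r'\leq r_1}h_z(r')\Big\}.
\]
Suppose $z_i=(x_i,t_i)\in\R^n\times[T,T+1]$, $r_i\to0$, and $h_{z_i}(r_i)\geq cH_{z_i}(r_i)$ for a fixed $c>0$. Consider
\[
v_i(y,\sigma)=u(x_i+r_iy,t_i+r_i^2\sigma)/\|u\|_{z_i,r_i}.
\]
These functions satisfy $|v_i|\leq R^\gamma/c$ on $Q_R$ for $1\leq R\leq r_1/r_i$. By (\ref{Force}),
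\[
|\partial_\sigma v_i-\Delta v_i|\leq C_R\big(r_i^{2-\gamma(1-p)}+r_i^2\big)\to0\qquad\mbox{on }Q_R.
\]
Along a subsequence, $v_i$ and $\nabla_yv_i$ converge locally uniformly on $\R^n\times(-\infty,0]$. By Liouville's theorem the limit of $v_i$ is a caloric polynomial $P$ of degree at most $d$, with $\sup_{Q_1}|P|=1$.\smallskip

\textit{Step 2: lower bound.} Call $r$ a \emph{record} for $z$ if $h_z(r)=H_z(r)$. Fix $\lambda\in(0,1)$ with $c_1\lambda^d>2\lambda^\gamma$. By Step 1 and (\ref{Poly}), there is $r_0\in(0,r_1)$ such that $h_z(\lambda r)\geq2h_z(r)$ for every record $r\leq r_0$. Maximizing $h_z$ over $[\lambda r,r_1]$, we find a new record in $[\lambda r,r)$ at which $h_z$ is at least twice as large. So one record below $r_0$ generates a sequence of records tending to $0$, with consecutive ratios at least $\lambda$.

By (\ref{Start}) and uniform continuity, there are $r_*<r_0$ and $\tau\in(0,1]$ such that
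\[
h_z(r_*)>1+r_0^{-\gamma}\sup|u|\qquad\mbox{for all }z\in S=\R^n\times[T,T+\tau].
\]
Each $z\in S$ therefore has a record in $[r_*,r_0]$. Any $\rho\leq r_*$ then lies in $[r',r'/\lambda]$ for some record $r'$. Hence
\begin{align}\label{Doub}
h_z(\rho)\geq\lambda^\gamma H_z(\rho)\geq\lambda^\gamma\qquad(z\in S,\ \rho\leq r_*).
\end{align}

\textit{Step 3: integrability.} For $\e>0$, put
\[
A_\e(z,r)=r^{-n-2}\|u\|_{z,r}^{1-p}\int_{Q_r(z)\cap S}(|u|+\e)^{p-1}.
\]
We claim that there is $\bar r>0$ such that $A_\e(z,r)$ is bounded uniformly in $\e>0$, $z\in S$ and $r\leq\bar r$.

If not, there are $\e_i>0$ such that the finite numbers
\[
A_i=\sup_{z\in S,\ r\leq1/i}A_{\e_i}(z,r)
\]
tend to infinity. Choose $z_i\in S$ and $r_i\leq1/i$ with $A_{\e_i}(z_i,r_i)\geq A_i/2$. By (\ref{Doub}), Step 1 applies and $v_i\to P$. Let $S_i$ and $\e_i'$ be the rescaled versions of $S$ and $\e_i$. Then
\begin{align}\label{Half}
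\frac{A_i}2\leq\int_{Q_1\cap S_i}(|v_i|+\e_i')^{p-1}.
\end{align}

Since $n+2-d(1-p)>n$, Lemma \ref{Lem:Sing} in the Appendix lets us cover $\{P=0,\nabla_yP=0\}\cap\overline{Q_1}$ by finitely many cylinders
\[
K_j=B_{\rho_j}(y_j)\times(\sigma_j-\rho_j^2,\sigma_j+\rho_j^2),\qquad(y_j,\sigma_j)\in\overline{Q_1},\quad\rho_j\leq\tfrac12,
\]
with $\sum\rho_j^{\,n+2-d(1-p)}$ as small as we wish. If $K_j\cap Q_1\cap S_i$ is not empty, it lies in $Q_{2\rho_j}(z_j')$, where
\[
z_j'=(y_j,\min\{\sigma_j+\rho_j^2,0\})\in S_i\cap\overline{Q_1}.
\]
By the definition of $A_i$ and (\ref{Poly}), for large $i$ these sets contribute to (\ref{Half}) at most
\[
A_i\sum_j(2\rho_j)^{n+2}\Big(\frac{c_1}2(2\rho_j)^d\Big)^{p-1}\leq\frac{A_i}4.
\]

The rest of $\overline{Q_1}$ is compact. It is covered by finitely many boxes, on each of which either $|v_i|$ or one derivative $|\partial_{y_l}v_i|$ is bounded below uniformly for large $i$. As $p-1>-1$, the integral of $|v_i|^{p-1}$ over these boxes is bounded. Thus $A_i/2\leq A_i/4+C$, a contradiction.\smallskip

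\textit{Step 4: conclusion.} Let $\nu=2-\gamma(1-p)>0$. Step 3 and (\ref{Doub}) give
\[
\int_{Q_r(z)\cap S}|u|^{p-1}\leq Cr^{n+\nu}\qquad(z\in S,\ r\mbox{ small}).
\]
Split the time integral below into the pieces $r^2/4\leq t-s\leq r^2$ with $r=2^{-j}\sqrt{t-T}$, and cover $\R^n$ by a lattice of balls of radius $r$. Each piece contributes at most $Cr^\nu$, so for small $t-T$
\[
\sup_x\int_T^t\!\!\int G(x-y,t-s)|u(y,s)|^{p-1}\,dy\,ds\leq C(t-T)^{\nu/2}.
\]
By Lemma \ref{Lem:Basic} (2), $w=u-\uu$ satisfies
\[
\sup_{[T,t]}\|w\|_\infty\leq C(t-T)^{\nu/2}\sup_{[T,t]}\|w\|_\infty.
\]
So $w=0$ for a short time after $T$.\qed
\end{proof}

\section{Non-uniqueness of solutions}\label{Sec:Non}

The first result is an elementary barrier argument in the spirit of \cite{FW}. We need it to complete the criterion on the line.

\begin{theorem}[Vanishing on an open set]\label{Thm:Open}
Let $n\geq1$. If $u_0\in C_b(\R^n)$ vanishes on a ball $B_r(x_0)$, then $\uu(x_0,t)<0<\uo(x_0,t)$ for all small $t>0$.
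\end{theorem}

\begin{proof}
Take $x_0=0$. Let $M$ bound $|u^\delta|$ for $0<\delta\leq1$ and $t\leq1$. Put
\[
\varrho=r^2-|x|^2,\qquad\Theta=Kt^{8q}\varrho^{-16q},\qquad v=\tfrac12\phi(t)-\Theta.
\]
In $B_r$ we have $\Delta\Theta\leq C_1\varrho^{-2}\Theta$. Let $A=C_1/(4q)$ and
\[
D=\{|x|<r,\ 0<t\leq1,\ \varrho^2>At\}.
\]
In $D$ we have $\partial_t\Theta-\Delta\Theta\geq4q\Theta/t$. Hence, by Lemma \ref{Lem:Basic} (2),
\[
\partial_tv-\Delta v\leq\phi^p\Big(\frac12-\frac{4\Theta}\phi\Big)\leq\phi^pf\Big(\frac12-\frac\Theta\phi\Big)=f(v).
\]

Choose $K=(M+2)A^{8q}$. Then $u^\delta-v\geq1$ where $\varrho^2=At$, and $\liminf(u^\delta-v)\geq\delta$ at $t=0$. Lemma \ref{Lem:Order} (2) gives $u^\delta\geq v$ in $D$. Therefore $\uo(0,t)\geq\frac12\phi(t)-Ct^{8q}>0$ for small $t$. The assertion for $\uu$ follows by symmetry.\qed
\end{proof}

Together with Theorem \ref{Thm:Uniq}, this gives the following.

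\begin{corollary}[Criterion on the line]\label{Cor:Iff}
Suppose that the zero set of $u_0\in C_b(\R)$ has finitely many connected components. Then (\ref{Main}) has a unique solution if and only if $u_0$ does not vanish identically on any open interval.
\end{corollary}

Now let $n\geq2$, and let $(r,\vartheta)$ be polar coordinates in the $(x_1,x_2)$-plane. For an integer $m\geq1$ we consider
\begin{align}\label{Data}
u_0(x)=\tanh\left(\frac{r^m\cos m\vartheta}{(1+r^2)^{(m-1)/2}}\right).
\end{align}
This function is real-analytic and belongs to $C_b^\infty(\R^n)$. It vanishes to order $m$ on $\{r=0\}$, and its other zeros are simple. Moreover, $|u_0|+|\nabla u_0|$ is bounded below for $r\geq1$.

\begin{theorem}[The critical order is sharp]\label{Thm:Sharp}
Let $n\geq2$ and let $u_0$ be given by (\ref{Data}). Then $T^*>0$ if and only if $m<2q$.
\end{theorem}

The instability comes from the failure of Hardy's inequality in the plane, as in the work of Baras and Goldstein \cite{BG} on singular potentials.

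\begin{proof}
If $m<2q$, then (\ref{H2}) holds and Theorem \ref{Thm:High} applies. Let $m\geq2q$. It suffices to find two different solutions on each $[0,\tau]$ for $n=2$.\smallskip

\textit{Step 1: a flat solution.} For $\e>0$, the $\e$-solution $u_\e$ with initial value $u_0$ is odd across each of the $m$ lines $\cos m\vartheta=0$. Let $u$ be a limit of $u_\e$ given by Lemma \ref{Lem:Comp}. On the sector $\Sigma=\{r<1,\ |\vartheta|<\pi/2m\}$, consider
\[
\psi=K\nu^{-1-q}r^{2q-2\nu}\cos((2q-\nu)\vartheta),\qquad0<\nu\leq1.
\]
Since $m\geq2q$, the cosine is at least $\nu/m$ on $\Sigma$. So $\psi\geq(K/m)\nu^{-q}r^{2q}$, and for $K\geq m$
\[
-\Delta\psi=(4q\nu-3\nu^2)r^{-2}\psi\geq\nu r^{-2}\psi\geq\psi^p.
\]
For $K$ large, independently of $\nu$ and $\e$, we have $|u_\e|\leq\psi$ on the parabolic boundary of $\Sigma\times(0,1]$. By comparison, $|u|\leq\psi$ in $\Sigma\times(0,1]$. Taking $\nu=1/|\log r|$ and using the symmetry, we obtain
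\begin{align}\label{Flat}
|u|\leq Cr^{2q}|\log r|^{1+q}\qquad(r\leq1/e,\ t\leq1).
\end{align}

\textit{Step 2: amplification.} Let $w=u^\delta-u$ with $\delta>0$. By Lemmas \ref{Lem:Order} (1) and \ref{Lem:Basic} (1),
\[
w\geq\delta,\qquad\partial_tw-\Delta w\geq F(x,t,w),\qquad\mbox{where }F(x,t,v)=p(|u|+v)^{p-1}v.
\]
The function $F$ is non-decreasing in $v>0$.

\begin{claim}\label{Cl:4}
There are $\rho_0,C>0$, independent of $\delta$, with the following property. Let $\rho\leq\rho_0$ and $t_0\leq\frac12$. If $w(\cdot,t_0)\geq(\rho/2)^{4q+2}$ on $B_\rho$, then $w(\cdot,t_1)\geq\rho^{4q+2}$ on $B_{2\rho}$ for some $t_1\in[t_0,t_0+C\rho|\log\rho|]$.
\end{claim}

Let $L=|\log\rho|$ and consider the annulus $\rho^2<r<\rho$. There, (\ref{Flat}) gives
\[
F(x,t,v)\geq cL^{p-2}r^{-2}v\qquad(0<v\leq\rho^{4q}).
\]
The function $\varphi=\sin(\pi(|\log r|-L)/L)$ is positive in the annulus, vanishes on its boundary, and satisfies $-\Delta\varphi=\pi^2L^{-2}r^{-2}\varphi$. Since $p>0$, for small $\rho$ we have
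\[
\Delta\varphi+cL^{p-2}r^{-2}\varphi\geq\varphi/\rho.
\]

Put $\alpha=\frac12(\rho/2)^{4q+2}$. Then $\alpha e^{(t-t_0)/\rho}\varphi$ is a subsolution until its amplitude reaches $\rho^{4q}$. This happens at a time $t'\leq t_0+C\rho L$. By Lemma \ref{Lem:Order} (2), $w(\cdot,t')\geq\rho^{4q}\varphi$. In particular, $w(\cdot,t')\geq\frac12\rho^{4q}$ on the set $\rho^{3/2}<r<2\rho^{3/2}$, whose area is $3\pi\rho^3$. As $w$ is positive and supercaloric,
\[
w(\cdot,t'+\rho^2)\geq c\rho^{4q+1}\geq\rho^{4q+2}\qquad\mbox{on }B_{2\rho}.
\]
This proves Claim \ref{Cl:4}.\smallskip

\textit{Step 3: iteration.} Fix a large integer $J$. Given $\delta>0$, the hypothesis of Claim \ref{Cl:4} holds at $t_0=0$ with $\rho=2^{-j}$ for all large $j$. Apply the claim successively with $\rho=2^{-j},2^{-j+1},\dots,2^{-J}$. We find a time
\[
t_\delta\leq\tau_J=C\sum_{i\geq J}i\,2^{-i}
\]
at which $w(0,t_\delta)\geq2^{-J(4q+2)}$. This bound does not depend on $\delta$, and $u^\delta\to\uo$ locally uniformly. Hence $\uo\not\equiv u$ on $[0,\tau_J]$. Since $\tau_J\to0$ as $J\to\infty$, we conclude that $T^*=0$.\qed
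\end{proof}

\begin{remark}\label{Rem:Left}
Two questions are not answered here.
\begin{enumerate}
\item[(i)] On the line, we have no criterion for data whose zero set is infinite and has empty interior.
\item[(ii)] For $n\geq2$, we do not know whether (\ref{H2}) allows $T^*<\infty$. Theorem \ref{Thm:High} shows that this would require the order of vanishing to reach $2q$. On the line, Theorem \ref{Thm:Uniq} shows that no such event destroys uniqueness under (\ref{H1}).
\end{enumerate}
\end{remark}

\section{Appendix}

We prove two standard linear facts used above.

\begin{lemma}\label{Lem:Smooth}
Let $0<s\leq1$. Let $z\geq0$ be a bounded solution of $\partial_tz=\partial_x^2z+cz$ on $\R\times[s,2s]$, with $c\geq0$ bounded. Suppose that at each time $c\leq C_0/s+\tilde c$, where $\|\tilde c\|_1\leq C_0/\sqrt s$. Then
\[
\|\omega z(2s)\|_2\leq Cs^{-1/4}\|\omega z(s)\|_1,
\]
where $C$ depends only on $C_0$.
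\end{lemma}

\begin{proof}
For $\tau\leq1$ we have $\omega(x)G(x-y,\tau)\leq CG(x-y,2\tau)\omega(y)$. So Duhamel's formula gives, for $Y=\omega z$ and $s<t\leq2s$,
\begin{align*}
\|Y(t)\|_\infty&\leq C(t-s)^{-1/2}\|Y(s)\|_1+Cs^{-1/2}\int_s^t(t-\sigma)^{-1/2}\|Y(\sigma)\|_\infty\,d\sigma,\\
\|Y(t)\|_1&\leq C\|Y(s)\|_1+C\int_s^t\big(s^{-1}\|Y(\sigma)\|_1+s^{-1/2}\|Y(\sigma)\|_\infty\big)\,d\sigma.
\end{align*}
Rescale time by $s$ and apply the singular Gronwall inequality \cite[Lemma 7.1.1]{Henry} to the first line. This yields
\[
\|Y(t)\|_\infty\leq C(t-s)^{-1/2}\|Y(s)\|_1.
\]
The second line then gives $\|Y(t)\|_1\leq C\|Y(s)\|_1$. We finish with $\|Y\|_2^2\leq\|Y\|_1\|Y\|_\infty$.\qed
\end{proof}

\begin{lemma}\label{Lem:Sing}
Let $P\not\equiv0$ be a caloric polynomial on $\R^n\times\R$. Then the set $\{P=0,\ \nabla_xP=0\}$ has Hausdorff dimension at most $n$ in the metric $|x-x'|+|t-t'|^{1/2}$.
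\end{lemma}

\begin{proof}
The set is real algebraic, so it is a finite union of connected real-analytic submanifolds of $\R^{n+1}$ \cite{BCR}. None of them is open. Suppose that one of them is a hypersurface.

If it lies in a slice $\{t=t_0\}$, then $P(\cdot,t_0)\equiv0$, and hence $P\equiv0$. Otherwise it is non-characteristic near some point. There the full gradient of $P$ is normal to the hypersurface and has zero spatial part, so it vanishes. The uniqueness part of the Cauchy--Kovalevskaya theorem again gives $P\equiv0$.

So all the submanifolds have dimension at most $n-1$. A compact piece of such a manifold is covered by $C\rho^{1-n}$ Euclidean cubes of side $\rho$. Each cube is covered by $C\rho^{-1}$ parabolic cylinders of radius $\rho$.\qed
\end{proof}

\begin{thebibliography}{99}

\bibitem{AE} J. Aguirre, M. Escobedo, A Cauchy problem for $u_t-\Delta u=u^p$ with $0<p<1$. Asymptotic behaviour of solutions, Ann. Fac. Sci. Toulouse Math. (5) 8 (1986/87) 175--203.

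\bibitem{Ang} S. Angenent, The zero set of a solution of a parabolic equation, J. Reine Angew. Math. 390 (1988) 79--96.

\bibitem{BG} P. Baras, J.A. Goldstein, The heat equation with a singular potential, Trans. Amer. Math. Soc. 284 (1984) 121--139.

\bibitem{BCR} J. Bochnak, M. Coste, M.-F. Roy, Real Algebraic Geometry, Springer, 1998.

\bibitem{CDE} T. Cazenave, F. Dickstein, M. Escobedo, A semilinear heat equation with concave-convex nonlinearity, Rend. Mat. Appl. (7) 19 (1999) 211--242.

\bibitem{CM} V. Clark, J.C. Meyer, On two-signed solutions to a second order semi-linear parabolic partial differential equation with non-Lipschitz nonlinearity, J. Differential Equations 269 (2020) 1401--1431.

\bibitem{Diaz} J.I. D\'{\i}az, Mathematical analysis of some diffusive energy balance models in climatology, in: Mathematics, Climate and Environment, Masson, 1993, 28--56.

\bibitem{Dickstein} F. Dickstein, On semilinear parabolic problems with non-Lipschitz nonlinearities, Mat. Contemp. 18 (2000) 111--121.

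\bibitem{DGM} A. Ducrot, T. Giletti, H. Matano, Existence and convergence to a propagating terrace in one-dimensional reaction-diffusion equations, Trans. Amer. Math. Soc. 366 (2014) 5541--5566.

\bibitem{FW} H. Fujita, S. Watanabe, On the uniqueness and non-uniqueness of solutions of initial value problems for some quasi-linear parabolic equations, Comm. Pure Appl. Math. 21 (1968) 631--652.

\bibitem{GH} R. Gianni, J. Hulshof, The semilinear heat equation with a Heaviside source term, European J. Appl. Math. 3 (1992) 367--379.

\bibitem{HL} Q. Han, F.-H. Lin, Nodal sets of solutions of parabolic equations II, Comm. Pure Appl. Math. 47 (1994) 1219--1238.

\bibitem{Henry} D. Henry, Geometric Theory of Semilinear Parabolic Equations, Lecture Notes in Math. 840, Springer, 1981.

\bibitem{Kh} S. Khomrutai, Global well-posedness and grow-up rate of solutions for a sublinear pseudoparabolic equation, J. Differential Equations 260 (2016) 3598--3657.

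\bibitem{KPP} A.N. Kolmogorov, I.G. Petrovskii, N.S. Piskunov, \'Etude de l'\'equation de la diffusion avec croissance de la quantit\'e de mati\`ere et son application \`a un probl\`eme biologique, Bull. Univ. \'Etat Moscou A 1 (1937) 1--25.

\bibitem{LRS} R. Laister, J.C. Robinson, M. Sier\.z\k{e}ga, A necessary and sufficient condition for uniqueness of the trivial solution in semilinear parabolic equations, J. Differential Equations 262 (2017) 4979--4987.

\bibitem{LM} M. Loayza, M. Majdoub, Uniqueness and comparison for a singular parabolic equation with a concave nonlinearity, arXiv:2611.31119 (2026).

\bibitem{Matano} H. Matano, Nonincrease of the lap-number of a solution for a one-dimensional semilinear parabolic equation, J. Fac. Sci. Univ. Tokyo Sect. IA Math. 29 (1982) 401--441.

\bibitem{MN15} J.C. Meyer, D.J. Needham, The Cauchy Problem for Non-Lipschitz Semi-Linear Parabolic Partial Differential Equations, London Math. Soc. Lecture Note Ser. 419, Cambridge University Press, 2015.

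\bibitem{MN17} J.C. Meyer, D.J. Needham, The evolution to localized and front solutions in a non-Lipschitz reaction-diffusion Cauchy problem with trivial initial data, J. Differential Equations 262 (2017) 1747--1776.

\bibitem{ST} N. Soave, S. Terracini, The nodal set of solutions to some elliptic problems: sublinear equations, and unstable two-phase membrane problem, Adv. Math. 334 (2018) 243--299.

\end{thebibliography}

\end{document}
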